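\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\tq}{\tilde q}

\title{Cartesian credible sets without a factorized posterior: the exact range of their probability and an approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cartesian credible set summarizes uncertainty in Bayesian variable selection by a product of sets of sub-models, one for each block of variables. If the posterior factorizes over the blocks, its probability is the product of the block probabilities. We remove this assumption. For any posterior, we find the exact range of the probability of the set, given the block marginals and a bound $D$ on the Kullback--Leibler divergence from their product. For each number of blocks, the range is widest when the block probabilities are equal, and a Poisson limit gives the optimal bound valid for all partitions. We then show that, for fixed $D$ and $\epsilon$, posterior draws can be used to find in polynomial time a Cartesian credible set of level $\lambda$ which is no larger than the smallest one of level $\lambda+\epsilon$. Under standard complexity assumptions, neither $\epsilon$ nor the bound on the divergence can be dispensed with.\\
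\\
Keywords: Bayesian variable selection; credible set; total correlation; Fr\'echet bounds; approximation scheme
\end{abstract}

\section{Introduction}

Bayesian variable selection with a spike-and-slab prior \citep{MB88, GM97} describes uncertainty about a regression by a posterior distribution on the subsets of the variables. This distribution is too large to list, and it is usually reported through inclusion probabilities or a single model \citep{BB04}. Credible sets retain more of the uncertainty. \cite{Wang20} construct them for individual effects. \cite{Gri24} constructs them for the whole model, by dividing the variables into blocks and taking a Cartesian product of sets of sub-models. Products of intervals play a similar role for continuous parameters \citep{Che26}.

The construction rests on Proposition 1 of \cite{Gri24}: if the posterior factorizes over the blocks, then the probability of a Cartesian set is the product of its block probabilities. A general posterior is replaced by the product of its block marginals, with the partition chosen using the Kullback--Leibler (KL) divergence between the two, and a small set is then found by a greedy heuristic. This leaves two questions. What is the true probability of the reported set? And can the smallest Cartesian credible set be found for the true posterior?

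There are several partial answers to the first question. The Fr\'echet bounds use only the block probabilities, and \cite{RN23} sharpen the lower one under pairwise independence. The data-processing inequality uses only the divergence and the product of the block probabilities. \citet[Proposition 6]{HMS26} give a closed-form bound of this second type for arbitrary events. Closest to our work, \citet[Proposition 1]{KHJ05} bound the divergence between a sum of dependent indicators and a Poisson distribution. Their bound is the divergence of the indicators from independence plus the sum of their squared means, and so it does not give back the product formula under independence. On the second question, \cite{Gao25} and \cite{Gol26} study other minimum-size coverage problems for arbitrary distributions, and allow the returned set to be larger than the optimum. We know of no earlier guarantee for the smallest Cartesian credible set of a dependent posterior.

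In this paper, we answer both questions in terms of the KL divergence. Theorem~\ref{t:range} gives the exact set of possible probabilities for every number of blocks, every choice of block marginals and every bound on the divergence. It reduces to the product formula when the divergence is zero, and no bound using the same information can be better. Theorem~\ref{t:alg} gives a polynomial-time approximation scheme for posteriors of bounded divergence. It uses only posterior draws and loses nothing in the size of the set. The degree of the polynomial is very large, so this second result describes the complexity of the problem and is not a practical recommendation.

Section 2 fixes notation. Section 3 treats the probability of a Cartesian set. Section 4 gives the approximation scheme and its limits, and Section 5 is a discussion. All proofs are in the Appendix.

\section{Cartesian credible sets}

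A model is a vector $\gamma\in\Gamma=\{0,1\}^p$, and we write $\Pi(\cdot)=p(\cdot\mid\mbox{Data})$ for the posterior. No form of likelihood or prior is assumed, so $\Pi$ can be any distribution on $\Gamma$. Let $P=\{P_1,\dots,P_L\}$ be a partition of the variables into blocks of sizes $l_1,\dots,l_L$. The restriction of $\gamma$ to $P_i$ is the sub-model $\kappa_i\in\Gamma_i=\{0,1\}^{l_i}$, and $\Pi_i$ is its marginal posterior.

\begin{defn}[\citealp{Gri24}]
A {\em Cartesian set} is a product $S=\otimes_{i=1}^L S_i$ of non-empty sets $S_i\subseteq\Gamma_i$. It is a {\em $100\lambda\%$ Cartesian credible set} if $\Pi(S)\geq\lambda$.
\end{defn}

The factorized approximation is $q=\otimes_i\Pi_i$. Its error $\KL(P)=\KL(\Pi\,\|\,q)$ is also called the total correlation of the blocks. For a Cartesian set $S$, put
\[
\pi_i=\Pi_i(S_i),\qquad u_i=1-\pi_i,\qquad \rho=q(S)=\prod_{i=1}^L\pi_i .
\]
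We call $\rho$ the {\em nominal probability} of $S$. The product formula says that $\Pi(S)=\rho$ if $\Pi=q$ on $S$. In general, $\Pi(S)$ lies in the Fr\'echet interval
\[
F(\bpi)=\Big[\max\Big(0,\,1-\sum_i u_i\Big),\ \min_i\pi_i\Big],\qquad \bpi=(\pi_1,\dots,\pi_L).
\]
Logarithms are natural, $h$ is the binary entropy, and
$d(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$.

\section{The probability of a Cartesian set with general posteriors}

\subsection{The exact range}

We assume $0<\rho<1$, since otherwise $\Pi(S)=\rho$. The following function turns out to be the least divergence needed to move the probability of $S$ from $\rho$ to $c$.

\begin{defn}
For $c\in F(\bpi)$, let
\begin{equation}\label{e:I}
I(\bpi,c)=\sup_{r\in(0,1)^L}\Big\{d\Big(c\,\Big\|\prod_{i=1}^L r_i\Big)-\sum_{i=1}^L d(\pi_i\|r_i)\Big\},
\end{equation}
and let $I(\bpi,c)=\infty$ for other $c$. Write $I_L(\rho,c)$ for its value when $\pi_1=\dots=\pi_L=\rho^{1/L}$. With $\mu=-\log\rho$, let
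\begin{equation}\label{e:Iinf}
I_\infty(\rho,c)=\sup_{s>0}\big\{d(c\|e^{-s})-\mu\log(\mu/s)+\mu-s\big\}.
\end{equation}
\end{defn}

\begin{thm}\label{t:range}
Let $S$ be a Cartesian set and let $0\le D<\infty$.

(a) Fix the block marginals. As $\Pi$ ranges over the posteriors with these marginals and $\KL(P)\le D$, the values taken by $\Pi(S)$ are exactly
\[
\{c: I(\bpi,c)\le D\}.
\]
This is a closed interval containing $\rho$, and it is $\{\rho\}$ if $D=0$. For $c$ in the interior of $F(\bpi)$,
\begin{equation}\label{e:explicit}
I(\bpi,c)=c\log c+\Big(\sum_i u_i+c-1\Big)\log b+\sum_i\big\{(\pi_i-c)\log(1-bu_i)-\pi_i\log\pi_i\big\},
\end{equation}
where $b$ is the unique solution in $(0,1/\max_i u_i)$ of
\begin{equation}\label{e:b}
1-\prod_i(1-bu_i)=b(1-c).
\end{equation}

(b) For all $c$, $I(\bpi,c)\ge I_L(\rho,c)$. So if only $L$ and $\rho$ are fixed, the values taken by $\Pi(S)$ are exactly $\{c:I_L(\rho,c)\le D\}$.

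(c) For all $L$ and $c$, $I_L(\rho,c)\ge I_\infty(\rho,c)$. If $\max(0,1-\mu)<c<1$, then $I_L(\rho,c)$ decreases to $I_\infty(\rho,c)$ as $L\to\infty$, and the supremum in \eqref{e:Iinf} is attained at the solution of $\mu(1-e^{-s})/s=1-c$.
\end{thm}

The extremal posteriors are information projections in the sense of \cite{Csi75}. Each is a product distribution whose mass on $S$ has been inflated or deflated. Taking $r=\bpi$ in \eqref{e:I} gives the data-processing bound $d(c\|\rho)\le D$. The gain comes from the other values of $r$, which use the fact that $\Pi$ and $q$ have the same marginals.

The product formula of \cite{Gri24} asks for $\Pi=q$ only on $S$, and this local form is covered too. Let
$\Delta_S=\sum_{\gamma\in S}[\Pi(\gamma)\log\{\Pi(\gamma)/q(\gamma)\}-\Pi(\gamma)+q(\gamma)]$.
The log-sum inequality gives $\Delta_S\ge c\log(c/\rho)-c+\rho$ for $c=\Pi(S)$. Equality holds for the extremal posteriors, which are proportional to $q$ on $S$. So a further constraint $\Delta_S\le\Delta$ just intersects the range in (a) with $\{c:c\log(c/\rho)-c+\rho\le\Delta\}$. The case $\Delta=0$ is the original statement.

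\subsection{Consequences for the factorized approximation}

\begin{cor}\label{c:cons}
Suppose that $\KL(P)\le D$.

(a) A Cartesian set with $\Pi(S)=c\in(0,1)$ has
\[
\rho\ge\exp\Big\{-\frac{D+h(c)}{\log\{1/(1-c)\}}\Big\}.
\]
The bound is asymptotically sharp: for fixed $c$, we have
$I_\infty(\rho,c)=\mu\log\{1/(1-c)\}-h(c)+o(1)$ as $\rho\to0$.

(b) Let $0<\lambda<1$ and $[c_-,c_+]=\{c:I_L(\lambda,c)\le D\}$. A smallest Cartesian set of nominal probability at least $\lambda$ has posterior probability at least $c_-$. It is no larger than any Cartesian set of posterior probability above $c_+$.
\end{cor}

The bound of \cite{HMS26} for arbitrary events is $\exp\{-(D+h(c))/c\}$. For Cartesian sets, part (a) replaces the denominator $c$ by the larger $\log\{1/(1-c)\}$. As $c\to1$, the new bound tends to $1$, whereas the earlier one tends to $e^{-D}$. Part (b) is a guarantee for the set that the method of \cite{Gri24} aims to find.

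\subsubsection*{Example 1}

Table~\ref{tab} shows the divergence needed to give a nominal 50\% set probability $c$. For any partition, a divergence below $0.069$ keeps the probability above $0.4$. The data-processing bound gives this conclusion only up to a divergence of about $0.020$.

\begin{table}[h!]
\begin{center}
\begin{tabular}{l|cccccc}\hline
$c$ & 0.35 & 0.40 & 0.45 & 0.60 & 0.70 & 0.90\\\hline
$d(c\|0.5)$ & 0.046 & 0.020 & 0.005 & 0.020 & 0.082 & 0.368\\
$I_\infty(0.5,c)$ & 0.169 & 0.070 & 0.017 & 0.064 & 0.260 & 1.271\\
$I_6(0.5,c)$ & 0.224 & 0.084 & 0.020 & 0.073 & 0.301 & $\infty$\\
$I_2(0.5,c)$ & $\infty$ & $\infty$ & 0.033 & 0.112 & 0.532 & $\infty$\\\hline
\end{tabular}
\end{center}
\caption{The data-processing bound (first row) and the optimal bounds for a set of nominal probability $0.5$.}\label{tab}
\end{table}

The lowest probability arises from interchangeable variables. Take $L$ singleton blocks, give each one-variable model probability $u=1-2^{-1/L}$, and give the rest of the mass to the null model. The set containing only the null model has nominal probability $1/2$. As $L\to\infty$, its true probability $1-Lu$ tends to $1-\log2\approx0.307$, and $\KL(P)$ tends to about $0.331$. The mutual information of any two blocks is only $O(L^{-2})$, so no single merge of two blocks reveals the problem.

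\section{Finding the smallest Cartesian credible set with general posteriors}

\subsection{An approximation scheme}

If $D>0$, the interval in Theorem~\ref{t:range}(a) usually has positive length, and so the marginals do not determine which Cartesian sets are credible. Posterior draws can be used to check any one set, but there are exponentially many sets to search. We measure the size of the problem by the total number of sub-models, $n=\sum_i2^{l_i}$. Running times count arithmetic operations, with convex quadratic programming and the singular value decomposition treated as polynomial-time primitives.

\begin{thm}\label{t:alg}
Let $0<\epsilon<1$ and $\KL(P)\le D$. Algorithm~\ref{alg} uses $n^{O((D+1)/\epsilon)}$ independent posterior draws and time $n^{\exp\{O((D+1)/\epsilon)\}}$, where the implied constants are absolute. With probability at least $4/5$, simultaneously for all $\lambda\in(0,1-\epsilon]$, it returns a $100\lambda\%$ Cartesian credible set which is no larger than the smallest $100(\lambda+\epsilon)\%$ Cartesian credible set.
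\end{thm}

Under factorization, the probability of $S$ is determined by one score which is additive over the blocks, namely $-\sum_i\log\pi_i$. We show that, in general, it is nearly determined by a number of additive scores which depends only on $D$ and $\epsilon$. The search then becomes a knapsack problem of fixed dimension.

Several of the ingredients are borrowed. We use the orthogonal expansion of \cite{Hoe48} and truncate it by Bonferroni inequalities, as in the analysis of rectangles by \cite{Eve98}. Low-rank approximation followed by enumeration is the method of \cite{FK99} and \cite{FKKV05} for dense optimization problems of fixed order, and \cite{Bak24} combine it with truncation of the degree for quantum product states. Reweighting a sample to control its moments comes from robust estimation \citep{DK23}, and rounded dynamic programming comes from \cite{IK75}. Here the order $L$ is unbounded, and the only assumption is a bound on the divergence.

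\subsection{Additive scores}

Fix the constants
\begin{equation}\label{e:const}
\eta=\epsilon/5,\quad \Lambda=(D+2)/\eta,\quad k=\lceil3\Lambda\rceil,\quad K=k4^k,\quad N=n^k .
\end{equation}
Let $\tq=\otimes_i\tq_i$ be a product distribution with full support. For each block, choose functions $e_a$, $a\in\mathcal A_i$, which together with the constant $1$ form an orthonormal basis of $L^2(\tq_i)$. The index sets $\mathcal A_i$ are disjoint, with union $\mathcal A$. A {\em multi-index} $\alpha$ is a subset of $\mathcal A$ with at most one element from each block. The products $e_\alpha=\prod_{a\in\alpha}e_a$ form an orthonormal basis of $L^2(\tq)$. For a non-negative measure $\nu$ on $\Gamma$, put
\[
\hat\nu(\alpha)=\sum_\gamma\nu(\gamma)e_\alpha(\gamma),\qquad W(\nu)=\sum_{|\alpha|\le k}\hat\nu(\alpha)^2 .
\]
For a Cartesian set $S$, let $y(S)$ be the vector with entries $y_a=\mathrm E_{\tq_i}[e_a\mid\kappa_i\in S_i]$ for $a\in\mathcal A_i$, and write $y^\alpha=\prod_{a\in\alpha}y_a$. Expanding the indicator of $S$ gives
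\[
\nu(S)=\tq(S)\sum_\alpha\hat\nu(\alpha)\,y(S)^\alpha .
\]
The product formula is the case $\nu=\Pi=\tq$, in which only the empty multi-index contributes.

Define a matrix $A$ with rows $a\in\mathcal A$ and columns indexed by the multi-indices $\beta$ with $|\beta|<k$. Set $A_{a\beta}=\hat\nu(\beta\cup\{a\})$ if $\beta$ has no element in the block of $a$, and $A_{a\beta}=0$ otherwise. Let $v_1,\dots,v_K$ be its leading left singular vectors, padded with zero vectors if $K>\#\mathcal A$. The {\em scores} of $S$ are
\[
\ell_0(S)=-\log\tq(S),\qquad \ell_j(S)=\langle v_j,y(S)\rangle,\quad j=1,\dots,K .
\]
Each score is a sum over the blocks of a function of $S_i$. We call $S$ and $S'$ {\em close} if $|\ell_j(S)-\ell_j(S')|\le1/K$ for $j=0,\dots,K$.

\begin{prop}\label{p:scores}
If $S$ and $S'$ are close and $\ell_0(S),\ell_0(S')\le\tau$, then
\[
|\nu(S)-\nu(S')|\le8e^{4\tau}2^{-k}\sqrt{W(\nu)} .
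\]
\end{prop}

\begin{prop}\label{p:list}
A list $\mathcal L$ of Cartesian sets with the following property can be built from the scores in time $n^{O(K\Lambda)}$. For every Cartesian set $S^\star$ with $\ell_0(S^\star)\le\Lambda$, some $S\in\mathcal L$ is close to $S^\star$ and has $\#S\le\#S^\star$.
\end{prop}

A bound on $\KL(P)$ does not bound $W(\Pi)$, because a small amount of posterior mass can have a very large density relative to $\tq$. The algorithm therefore downweights a small fraction of the draws before it computes the scores.

\begin{algorithm}
\begin{algorithmic}[1]
\State Take $20n$ draws. Set $\tq_i(\kappa)=(1+\#\{\mbox{draws with }\kappa_i=\kappa\})/(2^{l_i}+20n)$.
\State Take new draws $\gamma^{(1)},\dots,\gamma^{(N)}$. For $\omega\in[0,1]^N$, let $\nu_\omega=N^{-1}\sum_t\omega_t\delta_{\gamma^{(t)}}$.
\State Find $\omega$ minimizing the convex quadratic $W(\nu_\omega)$ subject to $\sum_t\omega_t\ge(1-2\eta)N$.
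\State Compute the scores for $\nu=\nu_\omega$ and the list $\mathcal L$ of Proposition~\ref{p:list}.
\State Return a smallest set in $\mathcal L\cup\{\Gamma\}$ containing at least $(\lambda+\eta)N$ of the new draws.
\end{algorithmic}
\caption{Approximation scheme, with the constants in \eqref{e:const}}\label{alg}
\end{algorithm}

\subsection{Limits of the scheme}

One would like to make $\epsilon$ negligible, or to drop the bound on the divergence. Both are ruled out under standard assumptions, even with singleton blocks.

\begin{prop}\label{p:hard}
Consider randomized algorithms which have the guarantee of Theorem~\ref{t:alg} for a given $\lambda$.

(a) Fix any $D>0$. If such an algorithm runs in time polynomial in $n$ and $1/\epsilon$ on posteriors with $\KL(P)\le D$, then $\mathrm{NP}\subseteq\mathrm{BPP}$.

(b) Suppose that, for each fixed $\epsilon$, such an algorithm works for all posteriors in time polynomial in $n$. Then, for every $\zeta>0$, satisfiability of formulas of size $m$ can be decided in randomized time $2^{O(m^\zeta)}$.
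\end{prop}

\section{Discussion}

The divergence used to choose a partition also determines how far the true probability of a Cartesian set can be from its nominal value. The optimal bound is evaluated by solving one scalar equation. The proof uses only the total correlation of the indicators of the events $\kappa_i\in S_i$. This can be much smaller than $\KL(P)$, and it is easier to estimate when there are few blocks. The bounds in Theorem~\ref{t:range} do not involve the sizes of the blocks, and the same proof applies to credible rectangles for continuous parameters.

The approximation scheme leaves more open. It takes the partition and a bound $D$ as given, although a wrong value of $D$ affects only the size guarantee and not the credibility of the output. We have analysed it for independent draws and not for Markov chain output. We also do not know the best dependence of the running time on $D$ and $\epsilon$. It would be useful to learn whether a few of the scores are enough to improve the factorized method in applications.

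\appendix

\section{Proofs}

\subsection{Theorem \ref{t:range}}

Write $\Phi(\bpi,r)$ for the expression in braces in \eqref{e:I}. By continuity, we may allow $r_i=1$ in the supremum when $\pi_i=1$, with $d(1\|1)=0$. For a distribution $Q$ on $\{0,1\}^L$ with marginals $Q_i$, let $T(Q)=\KL(Q\|\otimes_iQ_i)$.

\subsubsection*{Part (a)}

Let $x_i$ be the indicator of $\kappa_i\notin S_i$, let $Q$ be the law of $x=(x_1,\dots,x_L)$ under $\Pi$, and let $c=\Pi(S)=Q(0)$. Then $c\in F(\bpi)$, and $T(Q)\le\KL(P)$ by data processing. Let $Q^r$ be the product distribution under which $x_i=0$ with probability $r_i$. Data processing applied to the event $x=0$ gives
\begin{equation}\label{e:dual}
T(Q)=\KL(Q\|Q^r)-\sum_id(\pi_i\|r_i)\ge\Phi(\bpi,r),
\end{equation}
with equality if $Q$ is proportional to $Q^r$ on $\{x\ne0\}$. Hence $I(\bpi,c)\le\KL(P)$.

For the converse, let $c$ be interior to $F(\bpi)$. Then $0<c<1$ and $\max_iu_i<1-c<\sum_iu_i$, so at least two of the $u_i$ are positive. The function
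\[
\psi(b)=\frac{1-\prod_i(1-bu_i)}{b}=\sum_iu_i\prod_{j<i}(1-bu_j)
\]
has a negative derivative on $(0,1/\max_iu_i)$, where it decreases from $\sum_iu_i$ to $\max_iu_i$. So \eqref{e:b} has a unique solution. Put $r_i=1-bu_i$ and define
\[
Q(0)=c,\qquad Q(x)=Q^r(x)/b\quad(x\ne0).
\]
This is a probability distribution by \eqref{e:b}, and $Q(x_i=1)=(1-r_i)/b=u_i$. Inequality \eqref{e:dual} holds for $Q$ and every choice of $r$, with equality for this choice. Therefore $T(Q)=I(\bpi,c)=\Phi(\bpi,r)$. Substituting $(1-c)/(1-\prod_ir_i)=u_i/(1-r_i)=1/b$ gives \eqref{e:explicit}.

On $F(\bpi)$, the function $I(\bpi,\cdot)$ is a supremum of continuous convex functions, so it is convex and lower semicontinuous. It is at most $L\log2$ in the interior, and so it is finite and continuous on the whole interval. Since $T$ is continuous, a subsequential limit of the distributions above has $T(Q)=I(\bpi,c)$ at each endpoint. If $F(\bpi)$ is a single point, that point is $\rho$ and we take $Q$ to be independent.

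Given such a $Q$, draw $x$ from $Q$. Then draw the $\kappa_i$ independently, from $\Pi_i$ conditioned on $S_i$ if $x_i=0$ and on its complement if $x_i=1$. The resulting distribution $\Pi$ has the prescribed marginals and $\Pi(S)=c$. Also $\Pi(\gamma)/q(\gamma)=Q(x)/\prod_iQ_i(x_i)$, so $\KL(P)=T(Q)=I(\bpi,c)$.

Finally, $r=\bpi$ gives $I(\bpi,c)\ge d(c\|\rho)$, and \eqref{e:dual} for the independent $Q$ gives $I(\bpi,\rho)=0$. With convexity and continuity, this proves the remaining claims.

\subsubsection*{Part (b)}

Suppose that $\pi_1<\pi_2$, and move along the path
\[
\pi_1(t)=\pi_1e^t,\qquad\pi_2(t)=\pi_2e^{-t},\qquad0\le t\le\tfrac12\log(\pi_2/\pi_1),
\]
with the other coordinates fixed. The product $\rho$ is unchanged. Neither $\min_i\pi_i$ nor $\sum_iu_i$ decreases, so $F(\bpi(t))\supseteq F(\bpi)$.

Let $c$ be interior to $F(\bpi)$. By the implicit function theorem and \eqref{e:explicit}, $J(t)=I(\bpi(t),c)$ is continuously differentiable. Fix $t_0$ in the interior of the path, and let $b$ and $r$ be the optimal values there. The function $J(t)-\Phi(\bpi(t),r)$ is non-negative and vanishes at $t_0$, so its derivative at $t_0$ is zero. With $\theta=1/b-1$, we have at $t_0$, for $i=1,2$,
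\[
\frac{\partial\Phi}{\partial\pi_i}=\log\frac{r_i(1-\pi_i)}{\pi_i(1-r_i)}=\log\Big(1+\frac\theta{\pi_i}\Big).
\]
Therefore
\[
J'(t_0)=g(\pi_1(t_0))-g(\pi_2(t_0)),\qquad g(z)=z\log(1+\theta/z).
\]
Both arguments exceed $\max(0,-\theta)$, because $b<1/\max_iu_i$. On this range, $w=1+\theta/z$ is positive and $g'(z)=\log w-1+1/w\ge0$. Hence $J'(t_0)\le0$, and $J$ is non-increasing.

If the $\pi_i$ are not all equal, choose one below $\rho^{1/L}$ and one above it. Follow the path until one of them reaches $\rho^{1/L}$. After at most $L-1$ such moves all the coordinates are equal, and so $I(\bpi,c)\ge I_L(\rho,c)$. The endpoints of $F(\bpi)$ follow by continuity in $c$. If $F(\bpi)=\{\rho\}$, both sides vanish at $\rho$. Outside $F(\bpi)$ the left side is infinite. The second claim follows from part (a).

\subsubsection*{Part (c)}

Take $r_i=e^{-s/L}$ in \eqref{e:I}. The numbers $e^{-\mu/L}$ and $e^{-s/L}$ are the probabilities of zero under Poisson distributions with means $\mu/L$ and $s/L$. Data processing gives
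\[
L\,d(e^{-\mu/L}\|e^{-s/L})\le\mu\log(\mu/s)-\mu+s,
\]
and so $I_L\ge I_\infty$. Adding a block with $\pi_i=1$ does not change $I$, by part (a), so part (b) gives $I_L\ge I_{L+1}$.

Let $\max(0,1-\mu)<c<1$. For large $L$, the point $c$ is interior to the Fr\'echet interval. Write the optimal $r_i$ as $e^{-s_L/L}$. Then \eqref{e:b} becomes
\[
(1-e^{-\mu/L})\,\frac{1-e^{-s_L}}{1-e^{-s_L/L}}=1-c .
\]
As a function of $s_L$, the left side is decreasing. It converges pointwise to the strictly decreasing function $\mu(1-e^{-s})/s$, which equals $1-c$ at a unique $s_*>0$. Hence $s_L\to s_*$, and
\[
I_L(\rho,c)=d(c\|e^{-s_L})-L\,d(e^{-\mu/L}\|e^{-s_L/L})\to d(c\|e^{-s_*})-\mu\log(\mu/s_*)+\mu-s_* .
\]
This limit is at most $I_\infty$ by definition and at least $I_\infty$ by the first claim, which completes the proof.

\subsection{Corollary \ref{c:cons}}

For (a), use $d(c\|e^{-s})\ge cs-h(c)$ and take $s=\mu/(1-c)$ in \eqref{e:Iinf}. This gives $D\ge I_\infty(\rho,c)\ge\mu\log\{1/(1-c)\}-h(c)$, which is the bound. At the maximizer $s_*$,
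\[
I_\infty(\rho,c)=c\log c+\mu e^{-s_*}+(\mu+c-1)\log\frac{1-e^{-s_*}}{1-c}.
\]
As $\mu\to\infty$, we have $s_*\sim\mu/(1-c)$ and so $\mu e^{-s_*}\to0$. The expansion follows.

For (b), let $x$ be the indicator vector of a Cartesian set, as above. Randomizing its coordinates independently cannot increase $T$. If $\rho\ge\lambda$, reset $x_1$ to $1$ with probability $1-\lambda/\rho$. The nominal probability becomes $\lambda$ and the probability of $x=0$ does not increase, so Theorem~\ref{t:range}(b) gives $\Pi(S)\ge c_-$. If $\rho<\lambda$, reset each $x_i$ to $0$ independently, with a common probability chosen to make the nominal probability $\lambda$. The probability of $x=0$ does not decrease, so $\Pi(S)\le c_+$. Thus every set with $\Pi(S)>c_+$ has $\rho\ge\lambda$, and both claims follow.

\subsection{Proposition \ref{p:scores}}

Inner products and norms of functions are in $L^2(\tq)$, and $|\cdot|$ is the Euclidean norm. Put $W=W(\nu)$ and $\phi=\sum_{|\alpha|\le k}\hat\nu(\alpha)e_\alpha$, so that $\|\phi\|^2=W$. If $B$ is a sum of functions which each depend on at most $k$ blocks, then $\int B\,d\nu=\langle\phi,B\rangle$.

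Let $Z$ be the number of blocks with $\kappa_i\notin S_i$. The functions $B=\sum_{j<k}(-1)^j\binom Zj$ and $R=\binom Zk$ are both of this form, and the Bonferroni inequalities give $|1_S-B|\le R$. Since $\nu$ is non-negative,
\[
|\nu(S)-\langle\phi,1_S\rangle|\le\int R\,d\nu+|\langle\phi,B-1_S\rangle|\le2\sqrt W\,\|R\| .
\]
Now $2^kR\le3^Z$, and
$\mathrm E_{\tq}\,9^Z=\prod_i[1+8\{1-\tq_i(S_i)\}]\le e^{8\tau}$.
Also $\langle\phi,1_S\rangle=\tq(S)G(y(S))$, where $G(y)=\sum_{|\alpha|\le k}\hat\nu(\alpha)y^\alpha$. Hence
\begin{equation}\label{e:trunc}
|\nu(S)-\tq(S)G(y(S))|\le2e^{4\tau}2^{-k}\sqrt W,
\end{equation}
and the same holds for $S'$.

Write $y=y(S)$ and $y'=y(S')$, and let $y_{[i]}$ be the part of $y$ in block $i$. Parseval's identity for $1_{S_i}/\tq_i(S_i)$ gives $1+|y_{[i]}|^2=1/\tq_i(S_i)$. So
\[
\sum_\alpha(y^\alpha)^2=\prod_i(1+|y_{[i]}|^2)\le e^\tau,
\]
and likewise for $y'$. In particular, $|y-y'|\le2e^{\tau/2}$ and $|G(y')|\le e^{\tau/2}\sqrt W$. Any $z$ on the segment from $y$ to $y'$ has $|z_{[i]}|\le\max(|y_{[i]}|,|y'_{[i]}|)$, and so $\sum_\beta(z^\beta)^2\le e^{2\tau}$. Since $\partial G/\partial z_a=\sum_\beta A_{a\beta}z^\beta$, the mean value theorem gives
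\[
|G(y)-G(y')|\le e^\tau|A^{\mathsf T}(y-y')| .
\]
The squared Frobenius norm of $A$ is $\sum_{|\alpha|\le k}|\alpha|\hat\nu(\alpha)^2\le kW$. So its largest singular value is at most $\sqrt{kW}$, and those after the $K$th are at most $\sqrt{kW/K}$. As $S$ and $S'$ are close, the projection of $y-y'$ on the span of $v_1,\dots,v_K$ has norm at most $K^{-1/2}$. Using $\sqrt{k/K}=2^{-k}$, we obtain
\[
|G(y)-G(y')|\le e^\tau\sqrt{kW/K}\,(1+2e^{\tau/2})\le3e^{4\tau}2^{-k}\sqrt W .
\]
Finally, $|\tq(S)-\tq(S')|\le|\ell_0(S)-\ell_0(S')|\le1/K\le2^{-k}$. Therefore
\[
|\tq(S)G(y)-\tq(S')G(y')|\le|G(y)-G(y')|+2^{-k}|G(y')|\le4e^{4\tau}2^{-k}\sqrt W .
\]
Adding \eqref{e:trunc} for $S$ and for $S'$ gives the result.

\subsection{Proposition \ref{p:list}}

Let $\xi=1/(5e^{2\Lambda}nK)$ and $m_i=2^{l_i}$. Rounding means rounding each coordinate down to a multiple of $\xi$. Put $v_{ji}=\sum_{a\in\mathcal A_i}(v_j)_ae_a$, which has norm at most $1$ in $L^2(\tq_i)$. For $U\subseteq\Gamma_i$, define
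\[
z(U)=(z_0,\dots,z_K)=\sum_{\kappa\in U}\tq_i(\kappa)\big(1,v_{1i}(\kappa),\dots,v_{Ki}(\kappa)\big).
\]
By the Cauchy--Schwarz inequality, $z(U)\in[-1,1]^{K+1}$. If $S_i=U$, block $i$ contributes $(-\log z_0,z_1/z_0,\dots,z_K/z_0)$ to the scores.

First work within each block. Round the summand of each sub-model, and process the sub-models in turn. For each attainable rounded sum, store one subset of minimum size. There are at most $(3/\xi+1)^{K+1}$ such sums. At the end, discard the subsets with $z_0<e^{-\Lambda}/2$.

Then work across the blocks. The contribution of each remaining subset has coordinates bounded by $2e^\Lambda$ in absolute value. Round these contributions, and process the blocks in turn. For each attainable rounded sum, store one choice of subsets with minimum product of sizes. There are at most $(5Le^\Lambda/\xi+1)^{K+1}$ such sums. Let $\mathcal L$ be the Cartesian sets stored after the last block. Since $n\ge2$ and $1/\xi=ne^{O(\Lambda)}$, the total time is $n^{O(K\Lambda)}$.

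Now let $\ell_0(S^\star)\le\Lambda$, so that $\tq_i(S_i^\star)\ge e^{-\Lambda}$ for every $i$. The first stage stores a subset $U_i$ with the same rounded sum as $S_i^\star$ and with $\#U_i\le\#S_i^\star$. The vectors $z(U_i)$ and $z(S_i^\star)$ differ by at most $m_i\xi\le e^{-\Lambda}/2$ in each coordinate, so $U_i$ is not discarded. The contributions of $U_i$ and $S_i^\star$ to any score differ by at most
\[
2e^\Lambda m_i\xi+2e^{2\Lambda}m_i\xi\le4e^{2\Lambda}m_i\xi .
\]
The second stage stores a set $S$ with $\#S\le\prod_i\#U_i$ whose scores are within $L\xi$ of those of $\otimes_iU_i$. So the scores of $S$ and $S^\star$ differ by at most $4e^{2\Lambda}n\xi+L\xi\le1/K$.

\subsection{Theorem \ref{t:alg}}

Note that $\Lambda\ge10$ and $\eta\ge2/\Lambda$. We identify three events, each of which fails with probability at most $1/20$.

{\em The reference distribution.} If $Y$ is binomial with parameters $M$ and $\theta>0$, then $\mathrm E[1/(Y+1)]\le1/\{(M+1)\theta\}$. Hence
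\[
\mathrm E\,\KL(\Pi_i\|\tq_i)\le\mathrm E\sum_\kappa\frac{\Pi_i(\kappa)^2}{\tq_i(\kappa)}-1\le\frac{m_i+20n}{20n+1}-1\le\frac{m_i}{20n}.
\]
Since $\KL(\Pi\|\tq)=\KL(P)+\sum_i\KL(\Pi_i\|\tq_i)$, Markov's inequality gives
\begin{equation}\label{e:ref}
\KL(\Pi\|\tq)\le D+1
\end{equation}
with probability at least $19/20$. We condition on a value of $\tq$ for which this holds.

{\em The weights.} Let $f=\Pi/\tq$. As $t\log(1/t)\le1/e$, the negative part of $\log f$ has expectation at most $1/e$ under $\Pi$. So \eqref{e:ref} gives
\[
\Pi(f>e^\Lambda)\le(D+2)/\Lambda=\eta .
\]
Put $f^\star=f1\{f\le e^\Lambda\}$ and $\omega_t^\star=1\{f(\gamma^{(t)})\le e^\Lambda\}$. Then $\hat\nu_{\omega^\star}(\alpha)$ has mean $\langle f^\star,e_\alpha\rangle$ and variance at most $\langle f^\star,e_\alpha^2\rangle/N\le e^\Lambda/N$. There are at most $n^k=N$ multi-indices with $|\alpha|\le k$, and $\|f^\star\|^2\le e^\Lambda$. Hence $\mathrm E\,W(\nu_{\omega^\star})\le2e^\Lambda$, and $W(\nu_{\omega^\star})\le40e^\Lambda$ with probability at least $19/20$.

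{\em Sampling error.} Let $\Pi_N$ be the empirical distribution of the $N$ draws. There are at most $2^n$ Cartesian sets, and $N\eta^2\ge n2^{k+1}/\Lambda^2\ge10n$. By Hoeffding's inequality, with probability at least $1-(2^{n+1}+1)e^{-20n}\ge19/20$, we have $\sum_t\omega_t^\star\ge(1-2\eta)N$ and
\[
|\Pi_N(S)-\Pi(S)|\le\eta\quad\mbox{for every Cartesian set }S .
\]

Suppose that all three events occur, which has probability at least $4/5$. Then $\omega^\star$ is feasible in Step 3. So the measure $\nu$ chosen by the algorithm has $W(\nu)\le40e^\Lambda$, and $0\le\Pi_N(S)-\nu(S)\le2\eta$ for all $S$.

Fix $\lambda$, and let $S^\star$ be a smallest Cartesian set with $\Pi(S^\star)\ge\lambda+\epsilon$. Data processing and \eqref{e:ref} give $\Pi(S^\star)\ell_0(S^\star)-\log2\le D+1$, so $\ell_0(S^\star)\le(D+2)/\epsilon=\Lambda/5$. By Proposition~\ref{p:list}, some $S\in\mathcal L$ is close to $S^\star$ and is no larger. It has $\ell_0(S)\le\Lambda/5+1/K\le\Lambda/4$. Proposition~\ref{p:scores} with $\tau=\Lambda/4$ gives
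\[
|\nu(S)-\nu(S^\star)|\le8\sqrt{40}\,e^{3\Lambda/2}8^{-\Lambda}\le2/\Lambda\le\eta ,
\]
where the middle inequality holds for all $\Lambda\ge10$. Therefore
\[
\Pi_N(S)\ge\nu(S)\ge\nu(S^\star)-\eta\ge\Pi_N(S^\star)-3\eta\ge\Pi(S^\star)-4\eta\ge\lambda+\eta .
\]
So $S$ is a candidate in Step 5, and the output is no larger than $S^\star$. The output has empirical probability at least $\lambda+\eta$, and so it has posterior probability at least $\lambda$. None of the three events depends on $\lambda$.

The draws, the quadratic programme and the singular value decomposition take time $n^{O(k)}$. Building and checking the list take time $n^{O(K\Lambda)}$. Since $K\Lambda=e^{O(\Lambda)}$ and $\Lambda=O((D+1)/\epsilon)$, the stated bounds follow.

\subsection{Proposition \ref{p:hard}}

Take a hypergraph on the $p$ variables with a list $E$ of non-empty edges, and use singleton blocks. For $0<w\le1/2$, let $\Pi$ be the null model with probability $1-w$, and the indicator of a uniformly chosen edge with probability $w$. A Cartesian set of probability above $1/2$ must contain the null model. It therefore has the form $\{\gamma:\gamma_i=0\mbox{ for }i\notin V\}$ for a set $V$ of vertices. Its size is $2^{\#V}$ and its probability is $1-w+w\,\sigma(V)$, where $\sigma(V)$ is the fraction of the edges contained in $V$.

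For (a), take a graph and an integer $j\ge2$ with $\binom j2\le\#E$, and put $w=p^{-3}$. Then $\KL(P)\le p\,h(w)\le D$ for large $p$. Set $\epsilon=w/(2\#E)$ and $\lambda+\epsilon=1-w+w\binom j2/\#E$. If there is a clique on $j$ vertices, the output has size at most $2^j$. Otherwise every $100\lambda\%$ Cartesian credible set is larger than this. Since $1/\epsilon$ is polynomial in $p$, the algorithm decides the clique problem in randomized polynomial time.

For (b), we use the following consequence of the quasi-random PCP theorem of \cite{Kho06}, in which the vertices are the bits of the proof and the edges are the query sets. For every $\zeta>0$, there are constants $0<a_0<a_1\le1$ and a randomized reduction, running in time $2^{O(m^\zeta)}$, from formulas of size $m$ to hypergraphs, with these properties with high probability. If the formula is satisfiable, some set $V$ of half the vertices has $\sigma(V)\ge a_1$. If it is not, every such set has $\sigma(V)\le a_0$.

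Take $w=1/2$, $\epsilon=(a_1-a_0)/4$ and $\lambda=(1+a_1)/2-\epsilon$, so that $\lambda>(1+a_0)/2$. In the first case the output has size at most $2^{p/2}$. In the second case every $100\lambda\%$ Cartesian credible set is larger than this. As $\epsilon$ is a constant, satisfiability is decided in randomized time $2^{O(m^\zeta)}$.

\end{document}
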